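# Inherited Clause Classes in Craig Interpolation: Classification, Preservation and the Cost of Horn Interpolants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Boolean constraint languages that a first-order Craig interpolant can inherit from the first interpolated formula. They are the languages closed under propositional forgetting. They are also exactly the languages whose sentences are characterized by preservation under a product built from polymorphisms. The Keisler-Galvin theorem is the Horn instance, and preservation theorems for Krom and affine sentences are further instances. We then study the cost of the Horn property. With equality, a prenex Horn interpolant can be computed in polynomial time from a mere bound on the size of a resolution or superposition proof, provided the number of shared predicates is bounded or one-element models are excluded. In contrast, converting a given interpolant to Horn form has non-elementary cost, and so has the Keisler-Galvin theorem.

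## 1 Introduction

Applications of Craig interpolation often need an interpolant of a particular shape. In query reformulation [2], for example, the interpolant defines a query in terms of permitted relations, and it should belong to the same well-behaved fragment as the background knowledge. If that knowledge consists of tuple-generating dependencies and the query is conjunctive, the first interpolated formula is a Horn formula.

Wernhard [19] showed that the Horn property, as well as forms of range-restriction, can be inherited by interpolants. His method unfolds a resolution proof into a ground tableau, converts the tableau to *hyper* form, and multiplies out the extracted formula. None of these three steps is polynomial. This leaves two questions: which other restrictions can be inherited, and whether Horn interpolation is feasible at all.

We answer the first question for all restrictions given by a Boolean constraint language (Theorem 1). The condition for inheritance is propositional, and it is at the same time the condition for a preservation theorem to hold. A sentence without equality is equivalent to a Horn sentence iff it is preserved under reduced products [7, 10]. We obtain a theorem of this kind for every Boolean co-clone.

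The answer to the second question has two sides. Given a bound on the size of a refutation, a Horn interpolant can be written down in polynomial time, under the proviso stated in the abstract (Theorem 2). The refutation may be non-ground and DAG-shaped, may use equality, and is never inspected. This matters because the strongest provers often do not output complete proofs [20]. On the other hand, the shortest Horn interpolant has no elementary bound in terms of the shortest unrestricted one (Theorem 3).

**Structure of the Paper.** Section 2 fixes notation. Section 3 proves the classification and the preservation theorems. Section 4 gives the polynomial construction of Horn interpolants and Sect. 5 the non-elementary lower bound. Section 6 discusses related work and what remains open.

## 2 Notation and Preliminaries

### 2.1 Notation

We consider first-order logic with function symbols and the truth-value constants $\top,\bot$. Constants are 0-ary functions, and structures are nonempty. Equality is absent in Sect. 3 and built in in Sects. 4 and 5.

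For sentences $F\models G$, a *Craig interpolant* is a sentence $H$ with $F\models H\models G$ whose predicates and functions occur in both $F$ and $G$. A *Horn clause* has at most one positive literal. A *Horn formula* is built from Horn clauses with $\land,\exists,\forall$. The *rank* of a formula is the nesting depth of its quantifiers.

### 2.2 Constraint Languages

A *constraint language* $\Gamma$ is a set of Boolean relations. We assume throughout that it contains the biconditional $\{00,11\}$. For $\rho\in\Gamma$ and atoms $A_1,\dots,A_k$, the *$\Gamma$-constraint* $\rho(A_1,\dots,A_k)$ states that the truth values of the atoms form a tuple in $\rho$. A *$\Gamma$-formula* is built from $\Gamma$-constraints, $\top$ and $\bot$ with $\land,\exists,\forall$. A quantifier-free $\Gamma$-formula is a *$\Gamma$-conjunction*.

**Definition 1.** $\Gamma$ is *closed* if for every $\Gamma$-conjunction $C$ of propositional variables and every variable $p$, the formula $\exists p\,C$ is equivalent to a $\Gamma$-conjunction in the remaining variables of $C$.

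Thus $\Gamma$ is closed iff the relations expressed by $\Gamma$-conjunctions form a Boolean co-clone. The co-clones are known from Post's classification [14].

Horn clauses, dual Horn clauses and Krom clauses (those with at most two literals) give closed languages, by resolution. Linear equations modulo 2 give a closed language, by Gaussian elimination. Horn clauses with at most three literals do not.

### 2.3 Products over Polymorphisms

Let $I$ be a nonempty set. A function $g\colon\{0,1\}^I\to\{0,1\}$ is a *polymorphism* of $\Gamma$ if for all $\rho\in\Gamma$ and $s_1,\dots,s_k\in\{0,1\}^I$,
$$(s_1(i),\dots,s_k(i))\in\rho\ \text{ for all } i\in I\quad\text{implies}\quad (g(s_1),\dots,g(s_k))\in\rho .$$

**Definition 2.** Let $g$ be a polymorphism of $\Gamma$ and let $M_i$, $i\in I$, be structures. The structure $\prod_g M_i$ has the Cartesian product as its domain, with functions defined componentwise. The truth value of $R(\bar a)$ is $g(s)$, where $s(i)$ is the truth value of $R(\bar a(i))$ in $M_i$. We call it a *$\Gamma$-product*.

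A sentence is *preserved under $\Gamma$-products* if every $\Gamma$-product of its models is again a model.

**Proposition 1.** *If a $\Gamma$-formula holds of $\bar a(i)$ in every $M_i$, then it holds of $\bar a$ in $\prod_g M_i$.*

*Proof.* For constraints this is the definition of a polymorphism. The steps for $\land$ and $\forall$ are immediate. For $\exists$, choose a witness in each factor. ∎

## 3 Interpolation and Constraint Languages

### 3.1 The Classification

**Theorem 1 (Inheritance and Preservation).** *For every constraint language $\Gamma$ the following are equivalent.*

1. *$\Gamma$ is closed.*
2. *Whenever $F$ is a $\Gamma$-sentence and $G$ is a sentence with $F\models G$, some $\Gamma$-sentence is a Craig interpolant of $F$ and $G$.*
3. *A sentence is equivalent to a $\Gamma$-sentence of its vocabulary iff it is preserved under $\Gamma$-products.*

Identifying $g$ with a family of subsets of $I$, we obtain in particular the following instances of (3).

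| Matrix | Polymorphisms $g$ |
|---|---|
| arbitrary clauses | ultrafilters |
| Horn clauses | proper filters |
| dual Horn clauses | complements of proper ideals |
| Krom clauses | maximal linked systems, that is, monotone self-dual functions |
| linear equations modulo 2 | $\mathbb F_2$-linear functionals with $g(I)=1$ |

The second row is the Keisler-Galvin theorem. Its version with equality follows by treating equality as a predicate with its Horn axioms.

**Example 1.** Majority on three indices is a polymorphism of the Krom language. The sentence $\exists x\,(P(x)\lor Q(x)\lor R(x))$ has three one-element models, each making a different one of the predicates true. All three predicates are false in their majority product. Hence no Krom sentence is equivalent to it. Theorem 1 says that every failure of Krom expressibility has such a witness, possibly with infinitely many factors.

We prove the theorem in the next two subsections.

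### 3.2 Proving Inheritance

*Proof of (1)⇒(2).* Bring $F$ and $\lnot G$ to prenex form and Skolemize them with disjoint sets of new functions. Let $F'$ and $G'$ be the resulting matrices. Then $F'$ is a $\Gamma$-conjunction.

Let $\mathcal F$ consist of the functions of $F'$ that do not occur in $G$, and let $\mathcal G$ consist of the functions of $G'$ that do not occur in $F$. If there is no constant at all, add a new one to $\mathcal F$.

By Herbrand's theorem there are conjunctions $F_0$ and $G_0$ of ground instances of $F'$ and $G'$ such that $F_0\land G_0$ is propositionally unsatisfiable. Use (1) to forget all atoms of $F_0$ that do not occur in $G_0$. The result is a $\Gamma$-conjunction $H_0$ with $F_0\models H_0\models\lnot G_0$, and its predicates are shared.

We now apply interpolant lifting [9, 18]. Call a term *private* if its outermost symbol is in $\mathcal F\cup\mathcal G$. Let $t_1,\dots,t_n$ be the private terms with an occurrence in $H_0$ that is not inside another private term, listed with subterms first. Replace these occurrences by variables $v_1,\dots,v_n$ to obtain $H_1$. Put
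$$H=Q_1v_1\dots Q_nv_n\,H_1,$$
where $Q_j$ is $\exists$ if $t_j$ starts with a symbol in $\mathcal F$, and $\forall$ otherwise. This is a $\Gamma$-sentence in the shared vocabulary.

To see that $F\models H$, let $M$ be a model of the universal closure of $F'$. Given values for the universal variables, evaluate ground terms as follows.

- A listed term $t_j$ that starts with a symbol in $\mathcal G$ receives the value of $v_j$.
- Every other term that starts with a symbol in $\mathcal G$ receives a fixed element.
- All remaining terms are evaluated by applying the functions of $M$ to the values of their arguments.

Give each existential variable $v_j$ the value of $t_j$. This value depends only on earlier variables. Since $F'$ contains no symbol in $\mathcal G$, the induced truth assignment to ground atoms satisfies $F_0$, and hence $H_0$. So $H_1$ is true. The symmetric argument, using $G_0\models\lnot H_0$, gives $\lnot G\models\lnot H$. ∎

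*Proof of (2)⇒(1).* Regard propositional variables as 0-ary predicates. Let $F$ be a $\Gamma$-conjunction $C$, and let $G$ be a propositional formula for $\exists p\,C$ in the remaining variables. Every interpolant is equivalent to $G$. Its quantifiers are void, so an interpolant that is a $\Gamma$-sentence yields the required $\Gamma$-conjunction. ∎

### 3.3 Proving Preservation

*Proof of (3)⇒(1).* The formula $\exists p\,C$ is preserved under $\Gamma$-products: expand the factors to models of $C$ and apply Proposition 1. By (3) it is equivalent to a $\Gamma$-sentence, whose quantifiers are again void. ∎

For (1)⇒(3) we need two lemmas. The first is the only place where closure is used.

**Lemma 1.** *Let $\Gamma$ be closed, let $Y\subseteq\{0,1\}^I$, and let $g_0\colon Y\to\{0,1\}$ satisfy the polymorphism condition for all arguments in $Y$. Then $g_0$ extends to a polymorphism.*

*Proof.* Take a propositional variable $p_s$ for each $s\in\{0,1\}^I$. Each $i\in I$ gives an assignment $p_s\mapsto s(i)$. Let $\Sigma$ be the set of $\Gamma$-constraints true under all these assignments. Polymorphisms are exactly the models of $\Sigma$.

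In a finite subset of $\Sigma$, forget the variables $p_s$ with $s\notin Y$. The resulting $\Gamma$-conjunction is true under the assignment of each $i$, so $g_0$ satisfies it. Hence every finite subset of $\Sigma$ is consistent with $g_0$, and compactness applies. ∎

The second lemma assigns a theory to all elements of a Cartesian product. To avoid the continuum hypothesis we use independent functions, as Shelah did for ultrapowers [16]. We rely on the following result.

**Fact** (Engelking and Karłowicz [5]). *Let $|I|=2^{\aleph_0}$ and $\kappa=2^{|I|}$. There is a family $\mathcal H$ of $\kappa$ functions $I\to\omega$ such that, for countably many distinct members of $\mathcal H$ and any prescribed values, some $i\in I$ gives these members the prescribed values.*

**Lemma 2.** *Let $F$ be a satisfiable sentence, and let $B$ satisfy all $\Gamma$-sentences of its vocabulary that $F$ entails. There are models $M_i$ of $F$ for $i\in I$, new constants $c_\alpha$ for $\alpha<\kappa$, elements $a_\alpha\in\prod_iM_i$, and a complete theory $T\supseteq\mathrm{Th}(B)$ such that:*

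- *(a) every element of $\prod_iM_i$ is some $a_\alpha$;*
- *(b) if $\exists y\,\psi(y)\in T$, then $\psi(c_\alpha)\in T$ for some $\alpha$;*
- *(c) $T$ contains every $\Gamma$-sentence that is true in all $M_i$, where $c_\alpha$ is interpreted in $M_i$ as $a_\alpha(i)$.*

*Proof.* Choose countable models $M^{(0)},M^{(1)},\dots$ of $F$ such that each $\Gamma$-sentence not entailed by $F$ fails in one of them. Fix $f_*\in\mathcal H$ and put $M_i=M^{(f_*(i))}$. Fix surjections $e_i\colon\omega\to M_i$. The product has at most $\kappa$ elements.

A *condition* $p$ is a countable partial function from $\mathcal H$ to $\omega$. Let $[p]$ be the set of those $i$ with $f(i)=p(f)$ for all $f\in\mathrm{dom}(p)$. This set is nonempty by the Fact. For $E\subseteq\mathcal H$, call $X\subseteq I$ *$E$-dense* if it meets $[p]$ for every condition $p$ whose domain is disjoint from $E$. An $E$-dense set is nonempty, and it stays dense when $E$ is enlarged.

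We construct the $a_\alpha$ by recursion, together with increasing complete theories $T_\alpha$ in the constants $c_\xi$, $\xi<\alpha$, and increasing sets $E_\alpha\subseteq\mathcal H$ of size at most $|\alpha|+\aleph_0$. We maintain:

$(*)$ *If $\theta$ is a $\Gamma$-sentence and $\lnot\theta\in T_\alpha$, then $\{i: M_i\not\models\theta\}$ is $E_\alpha$-dense.*

Start with $T_0=\mathrm{Th}(B)$ and $E_0=\{f_*\}$. A $\Gamma$-sentence false in $B$ is not entailed by $F$. It therefore fails on a set $\{i:f_*(i)=n\}$, which is $E_0$-dense. At limits take unions. There are two kinds of successor step. In both, $\theta(y)$ ranges over the $\Gamma$-formulas with constants $c_\xi$, $\xi<\alpha$.

*Naming a prescribed element $a$.* Put $a_\alpha=a$. For each $\theta(y)$, consider the conditions $p$ with nonempty domain disjoint from $E_\alpha$ such that $M_i\models\theta(a(i))$ for all $i\in[p]$. Choose a maximal family of such conditions with pairwise disjoint domains. Call $\theta$ *forced* if this family is uncountable.

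Obtain $E_{\alpha+1}$ by adding to $E_\alpha$ the domains from the families of all unforced $\theta$. By maximality, $\{i:M_i\not\models\theta(a(i))\}$ is $E_{\alpha+1}$-dense for every unforced $\theta$.

If $\theta_1,\dots,\theta_k$ are forced, we can select one condition from each family so that the domains are pairwise disjoint. Let $p$ be their union. The $\Gamma$-sentence $\exists y\bigwedge_j\theta_j(y)$ holds throughout $[p]$, so by $(*)$ it belongs to $T_\alpha$. Hence $T_\alpha\cup\{\theta(c_\alpha):\theta\text{ forced}\}$ is consistent. Any completion $T_{\alpha+1}$ of it satisfies $(*)$.

*Witnessing a prescribed sentence $\exists y\,\psi(y)\in T_\alpha$.* Let $T_{\alpha+1}$ be any completion of $T_\alpha\cup\{\psi(c_\alpha)\}$. Consider a $\theta$ with $\lnot\theta(c_\alpha)\in T_{\alpha+1}$. Then $\lnot\forall y\,\theta\in T_\alpha$, so the set $X_\theta=\{i:M_i\not\models\forall y\,\theta\}$ is $E_\alpha$-dense.

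Call a pair $(f,p)$ *bad for $\theta$* if $f\in\mathcal H\setminus\mathrm{dom}(p)$ and $M_i\models\theta(e_i(f(i)))$ for all $i\in[p]$. Its *support* is $\{f\}\cup\mathrm{dom}(p)$. Choose a maximal family of bad pairs whose supports are pairwise disjoint and disjoint from $E_\alpha$.

This family is finite. Otherwise it contains distinct pairs $(f_n,p_n)$ for $n\in\omega$. Let $p$ be the union of all $p_n$ and all assignments $f_n\mapsto n$. For $i\in[p]$ we have $M_i\models\theta(e_i(n))$ for every $n$. So $[p]$ misses $X_\theta$, which contradicts density.

Add the supports from these finite families, for all such $\theta$, to $E_\alpha$. Fewer than $\kappa$ functions have been used, so we can pick an unused $f\in\mathcal H$. Add $f$ as well to obtain $E_{\alpha+1}$, and put $a_\alpha(i)=e_i(f(i))$. By maximality, no pair $(f,p)$ with $\mathrm{dom}(p)$ disjoint from $E_{\alpha+1}$ is bad for any of these $\theta$. This is $(*)$.

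Schedule the steps so that every element of the product, and every existential sentence in the constants $c_\alpha$, is considered cofinally often. A step for a sentence not in the current theory is replaced by an arbitrary naming step. Then $T=\bigcup_\alpha T_\alpha$ satisfies (a) and (b), and (c) follows from $(*)$. ∎

*Proof of (1)⇒(3).* One direction is Proposition 1. For the other, let $F$ be preserved under $\Gamma$-products. If $F$ is unsatisfiable, it is equivalent to $\bot$. Otherwise, by compactness it suffices to show that every model $B$ of the $\Gamma$-consequences of $F$ satisfies $F$. Apply Lemma 2 to $B$.

For a closed atom $A$ over the constants $c_\alpha$, let $s_A\in\{0,1\}^I$ list its truth values in the $M_i$. If $s_A=s_{A'}$, then $A\leftrightarrow A'$ is in $T$ by (c). So we may define $g_0(s_A)=1$ if $A\in T$, and $g_0(s_A)=0$ otherwise. Again by (c), $g_0$ satisfies the hypothesis of Lemma 1. Let $g$ be a polymorphism that extends it.

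Interpret $c_\alpha$ as $a_\alpha$ in $\prod_gM_i$. This structure agrees with $T$ on closed atoms. By (a), (b) and induction it agrees with $T$ on all sentences. It satisfies $F$ by preservation. Thus $F\in T$, and $B\models F$. ∎

## 4 Horn Interpolation in Polynomial Time

The construction in Sect. 3.2, like that of [19], passes through ground instances. Their number can be exponential in the size of a resolution proof. We now avoid them. From here on, equality is built in and may occur in interpolants.

### 4.1 The Result

Let $F$ be a Horn sentence, and let $F'$ be the set of Horn clauses obtained from it by Skolemization. Let $V$ be a set of symbols of $F$, called *shared*. The other predicates and functions of $F'$, including the Skolem functions, are *hidden*. Equality is not hidden.

A *clausal form* of $\lnot G$ is any clause set $G'$ such that every model of $\lnot G$ expands to a model of $G'$, where the new symbols do not occur in $F'$. Definitional forms are thus permitted.

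**Definition 3.** A *refutation* of $F'\cup G'$ is a sequence of clauses that ends with the empty clause. Each clause either belongs to $F'\cup G'$ or comes with a list of instances of earlier clauses that together imply it, with variables read as constants. The *size* of the refutation is the total number of symbols in these lists. Repeated subterms within a list need only be counted once.

Resolution, factoring, paramodulation, superposition and demodulation steps all have this form. A closed clausal tableau gives a refutation with one step.

**Theorem 2 (Horn Interpolants from a Size Bound).** *Given a Horn sentence $F$, a set $V$ of its symbols with $p$ predicates, and a number $s$, one can compute in time polynomial in $|F|$, $s$ and $2^p$ a prenex Horn sentence $H$ with the following property.*

*$H$ is a Craig interpolant of $F$ and $G$ for every sentence $G$ that shares exactly the symbols $V$ with $F$ and for which $F'\cup G'$ has a refutation of size at most $s$, for some clausal form $G'$ of $\lnot G$.*

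*For sentences $F$ without one-element models, this can be done in time polynomial in $|F|$ and $s$ alone.*

The exponential dependence on $p$ cannot be avoided in general.

**Example 2.** Let $F$ be the conjunction of $\lnot q_1\lor\dots\lor\lnot q_n$ and the clauses $r_j\to q_j$ and $r'_j\to q_j$ for $j\le n$. Let $G=\bigvee_j(\lnot r_j\land\lnot r'_j)$. There is a refutation of size $O(n^2)$, and every interpolant is equivalent to $G$. On one-element structures a Horn sentence reduces to the conjunction of its clauses. Every conjunctive normal form of $G$ has at least $2^n$ clauses.

### 4.2 Approximating the Hidden Symbols

We use a variant of Barwise's approximations of Henkin quantifiers [1]. The interpolant states that questions about the hidden symbols can be answered consistently for a given number of rounds.

A *hidden expression* is a term or atom whose outermost symbol is hidden. Let $\bar x=x_1,\dots,x_\ell$ contain the variables of $F'$, with $\ell$ at least the arity of each hidden symbol. Let $\mathcal E$ consist of the hidden expressions that occur in $F'$, together with $h(x_1,\dots,x_r)$ for each hidden symbol $h$ of arity $r$.

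For each *round* $i$, introduce a copy $\bar x^i$ of $\bar x$. Also introduce a tuple $\bar y^i$ that contains a variable $y^i_t$ for each term $t\in\mathcal E$, and two variables $u^i_A,w^i_A$ for each atom $A\in\mathcal E$.

For a term, atom or clause $e$ of $F'$ or $\mathcal E$, obtain $e^i$ as follows. Replace each outermost hidden term $t$ by $y^i_t$, each hidden atom $A$ by the equation $u^i_A=w^i_A$, and the remaining variables by their copies in $\bar x^i$.

**Definition 4.** For $K\subseteq F'$ and $m\ge1$, the sentence $K^{[m]}$ has the prefix
$$\forall\bar x^1\exists\bar y^1\dots\forall\bar x^m\exists\bar y^m .$$
Its matrix is the conjunction of the following clauses, for all $i,j\le m$:

- (A) $C^i$, for $C\in K$;
- (B) $\bar s^{\,i}=\bar t^{\,j}\to h(\bar s)^i=h(\bar t)^j$, for terms $h(\bar s),h(\bar t)\in\mathcal E$;
- (C) $\bar s^{\,i}=\bar t^{\,j}\land Q(\bar s)^i\to Q(\bar t)^j$, for atoms $Q(\bar s),Q(\bar t)\in\mathcal E$.

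This is a prenex Horn sentence over $V$. It can be written down in time polynomial in $|F'|$ and $m$.

**Lemma 3.** *Every model of $F'$ with at least two elements satisfies $K^{[m]}$.*

*Proof.* In round $i$, give $y^i_t$ the value of $t$ at $\bar x^i$. Choose $u^i_A$ and $w^i_A$ equal iff $A$ is true at $\bar x^i$. ∎

**Lemma 4.** *Suppose that $G'$ contains no hidden symbol and that $F'\cup G'$ has a refutation of size at most $s$. Then $(F')^{[s+1]}$ and $G'$ have no common model.*

*Proof.* Suppose $M$ is a common model. Interpret arbitrarily any further non-hidden symbols that occur in the refutation. Fix a winning strategy for the existential player in the game for $(F')^{[s+1]}$ on $M$. We play the universal side.

A partial play defines a partial interpretation $J$ of the hidden symbols. For each $h(\bar t)\in\mathcal E$ and each round $i$ played so far, $J$ maps the values of $\bar t^{\,i}$ to the value of $h(\bar t)^i$. Here $h$ may be a function or a predicate. The play can be completed to a winning one, so (B) and (C) make $J$ well defined. Further rounds only extend $J$. One round suffices for either of the following moves.

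1. We can make $J$ defined for any given hidden symbol at any given arguments, because $h(x_1,\dots,x_r)\in\mathcal E$.
2. We can play any given assignment to $\bar x$. Afterwards $J$ evaluates all expressions of $F'$ under that assignment. By (A), all clauses of $F'$ are true under it.

Call a clause *falsified* if, under some assignment to its variables, $J$ evaluates all its hidden expressions and the clause is false. The empty clause is falsified at the start.

Suppose a derived clause is falsified. Extend the assignment to all variables in its list of instances. Use move 1 to evaluate the hidden expressions of that list, innermost first. The derived clause is false under every total extension of $J$. Hence some listed instance $D\sigma$ is false, and its truth value is already determined by $J$. Assigning to each variable $x$ of $D$ the value of $x\sigma$ shows that the earlier clause $D$ is falsified.

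This walk visits each step of the refutation at most once. It therefore reaches a falsified input clause within $s$ rounds. That clause is not in $G'$, since $M\models G'$ and $G'$ has no hidden symbols. It is not in $F'$ either, since move 2 in one more round would make it true. This is a contradiction. ∎

*Proof of Theorem 2.* If $F$ has no one-element model, take $H=(F')^{[s+1]}$. Lemma 3 gives $F\models H$, and Lemma 4 gives $H\models G$.

In a one-element structure all equations $u^i_A=w^i_A$ are true, so the general case needs a modification. For a set $S$ of shared predicates, let $D(S)$ be the least set of hidden predicates with the following property. If a clause of $F'$ has a positive literal with hidden predicate $Q$, and all predicates of its negative literals are in $S\cup D(S)\cup\{=\}$, then $Q\in D(S)$.

Let $K_S$ consist of the clauses of $F'$ in which every hidden predicate of a negative literal is in $D(S)$. Put
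$$H=\bigwedge_S\forall\bar z\,\Bigl(\bigwedge_{R\in S}R(\bar z_R)\to K_S^{[s+1]}\Bigr),$$
where the tuples $\bar z_R$ consist of distinct new variables and together form $\bar z$. Prenexing, and adding each premise to the clauses it governs, yields a prenex Horn sentence within the stated time.

*We have $F\models H$.* For models with at least two elements use Lemma 3. Consider a one-element model of $F'$ in which all predicates in $S$ are true. By induction, all predicates in $D(S)$ are true as well. Clauses (B) and (C) hold trivially. If $C\in K_S$ has a positive hidden literal, then $C^i$ is true. Otherwise all hidden atoms of $C$ are true, so $C^i$ has the same truth value as $C$ and is again true.

*We have $H\models G$.* Suppose $M\models H\land\lnot G$, and expand $M$ to a model of $G'$. Let $S$ be the set of shared predicates that are nonempty in $M$. Then $M\models K_S^{[s+1]}$. Repeat the proof of Lemma 4, except that $J$ interprets every hidden predicate outside $D(S)$ as empty.

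Move 2 still makes every $C\in F'$ true. If $C\notin K_S$, it has a negative literal with an empty predicate. If $C\in K_S$ has a positive hidden predicate outside $D(S)$, then by the definition of $D(S)$ it has a negative literal with a shared predicate outside $S$, which is empty. In the remaining case all hidden predicates of $C$ are in $D(S)$, and (A) applies. So we reach the same contradiction. ∎

## 5 The Cost of Converting to Horn Form

One might hope to compute any short interpolant first and make it Horn afterwards. We show that this is not possible at elementary cost. Put $N_0=1$ and $N_{l+1}=2^{N_l}$.

**Theorem 3 (Non-Elementary Cost of Horn Form).** *There are equality-free relational sentences $G_n$, of rank $O(n)$ and size $2^{O(n)}$, with the following properties. Each $G_n$ is equivalent to a Horn sentence. For all sufficiently large $n$, every Horn sentence of the same vocabulary that is equivalent to $G_n$ has rank greater than $N_{n-2}$. This holds even if the Horn sentence may use equality and is only required to be equivalent on finite structures.*

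As the bound is on rank, it also applies to formulas with shared subformulas.

**Corollary 1.** *The Keisler-Galvin theorem has no elementary size bound. Moreover, for Horn sentences $F$, the size of a shortest Horn interpolant of $F$ and $G$ has no elementary bound in terms of the size of a shortest Craig interpolant.*

*Proof.* Being equivalent to a Horn sentence, $G_n$ is preserved under reduced products. For the second claim let $F$ be a Horn equivalent of $G_n$ and let $G=G_n$. The interpolants are then exactly the sentences of this vocabulary that are equivalent to $G_n$. ∎

### 5.1 The Sentences

The vocabulary has a unary predicate $P$ and binary predicates $E^0_l,E^1_l$ for $1\le l\le n$. There is a single *code* of level 0. A code of level $l\ge1$ is a function from the codes of level $l-1$ to $\{0,1\}$. The set $C_l$ of codes of level $l$ thus has $N_l$ members.

Let $\alpha_c=\top$ for the code of level 0. For $c\in C_l$ with $l\ge1$ put
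$$\alpha_c(x)=\bigwedge_{d\in C_{l-1}}\exists y\,\bigl(E_l^{c(d)}(x,y)\land\alpha_d(y)\bigr).$$
Call $x$ *exact* at level $l$ if it satisfies $\alpha_c$ for precisely one $c\in C_l$. Let $R_l$ state that each $c\in C_l$ has an exact element that satisfies $\alpha_c$. We want to express
$$R_1\land\dots\land R_n\land\exists x\bigvee_{c\in C_n}\bigl(\alpha_c(x)\land\lnot P(x)\bigr).\tag{†}$$

This is equivalent to a Horn sentence. Each $\lnot\alpha_c$ is equivalent to a universally quantified negative clause, so each $R_l$ is Horn. Given $R_n$, the last conjunct is equivalent to
$$\exists(x_c)_{c\in C_n}\Bigl(\bigwedge_c\alpha_c(x_c)\land\bigvee_c\lnot P(x_c)\Bigr).$$

For a short version of (†), put $\mathrm{Sim}_0=\mathrm{Ex}_0=\top$ and
$$\begin{aligned}
\mathrm{Bit}^e_l(x,z)&=\exists y\,\bigl(E^e_l(x,y)\land\mathrm{Sim}_{l-1}(y,z)\bigr),\\
\mathrm{Sim}_l(x,x')&=\forall z\,\Bigl(\mathrm{Ex}_{l-1}(z)\to\bigvee_{e\in\{0,1\}}\bigl(\mathrm{Bit}^e_l(x,z)\land\mathrm{Bit}^e_l(x',z)\bigr)\Bigr),\\
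\mathrm{Ex}_l(x)&=\forall z\,\Bigl(\mathrm{Ex}_{l-1}(z)\to\bigl(\mathrm{Bit}^0_l(x,z)\leftrightarrow\lnot\mathrm{Bit}^1_l(x,z)\bigr)\Bigr).
\end{aligned}$$

In a model of $R_1,\dots,R_{l-1}$, the formula $\mathrm{Sim}_l(x,x')$ says that $x$ and $x'$ satisfy a common $\alpha_c$ with $c\in C_l$, and $\mathrm{Ex}_l(x)$ says that $x$ is exact at level $l$. This follows by induction on $l$. Every $d\in C_{l-1}$ has an exact representative $z$, and for such a $z$ the formula $\mathrm{Bit}^e_l(x,z)$ says that $x$ has an $E^e_l$-successor satisfying $\alpha_d$.

In such a model, $R_l$ holds iff some exact element exists and the codes of exact elements are closed under flipping one bit. This is expressed by
$$\begin{aligned}
R'_l={}&\exists x\,\mathrm{Ex}_l(x)\ \land\ \forall x\forall z\,\Bigl(\mathrm{Ex}_l(x)\land\mathrm{Ex}_{l-1}(z)\to\exists x'\bigl(\mathrm{Ex}_l(x')\land{}\\
&\quad\forall z'\,(\mathrm{Ex}_{l-1}(z')\to((\mathrm{Bit}^0_l(x,z')\leftrightarrow\mathrm{Bit}^0_l(x',z'))\leftrightarrow\lnot\mathrm{Sim}_{l-1}(z,z')))\bigr)\Bigr).
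\end{aligned}$$

Hence (†) is equivalent to
$$G_n=R'_1\land\dots\land R'_n\land\exists x\,(\mathrm{Sim}_n(x,x)\land\lnot P(x)),$$
which has rank $O(n)$ and size $2^{O(n)}$.

### 5.2 A Family of Forests Closed under Products

A *type* of level $l\ge1$ is a partial function from $C_{l-1}$ to $\{0,1\}$. The total ones are the codes. The only type of level 0 is its code.

For $S\subseteq C_n$, let $B_S$ be the countable forest described as follows. Each node has a level between 0 and $n$ and a type of that level. Each non-root node has exactly one incoming edge.

- There are infinitely many roots of each level and type.
- Let a node have level $l\ge1$ and type $\tau$, let $e\in\{0,1\}$, and let $\sigma$ be a type of level $l-1$. If $\sigma$ is not a code, or if $\tau(\sigma)=e$, the node has infinitely many $E^e_l$-children of type $\sigma$. There are no other edges.
- $P$ holds only at nodes of level $n$. For each type $\tau$ of level $n$, infinitely many roots of type $\tau$ are in $P$. If $\tau$ is not a code, or if $\tau\in S$, then infinitely many are outside $P$. Otherwise none is.

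This determines $B_S$ up to an isomorphism that preserves levels and types. By induction on $l\ge1$, the formula $\alpha_c$ for $c\in C_l$ holds exactly at the nodes of type $c$. Therefore $B_S\models G_n$ iff $S\ne\emptyset$. We regard $B_\emptyset$ as a union of components of each $B_S$.

**Lemma 5.** *$B_S\times B_T\cong B_{S\cup T}$. Under this isomorphism, a pair of nodes of the same level $l\ge1$, with types $\tau$ and $\tau'$, has level $l$ and type $\tau\cap\tau'$. All other pairs have level 0.*

*Proof.* Assign levels and types as stated, and check the description above. Each pair has at most one incoming edge. Pairs of nodes of different levels are isolated. Pairs of roots supply infinitely many roots of each level and type.

The $E^e_l$-children of a pair are the pairs of $E^e_l$-children. A non-code type $\sigma$ arises infinitely often among them, as $\sigma\cap\sigma$. A code $d$ arises only as $d\cap d$, and does so infinitely often iff $\tau(d)=\tau'(d)=e$.

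Finally, a pair of type $c\in C_n$ is outside $P$ iff one of its components, which has type $c$, is outside $P$. Such pairs exist, infinitely often, iff $c\in S\cup T$. For non-code types of level $n$, both kinds of roots clearly occur infinitely often. ∎

Fix $m=N_{n-2}$. An *ancestor term* $x_j\cdot w$ consists of a variable $x_j$ with $j\le m$ and a word $w$ of at most $n$ edge predicates. It denotes the node reached from $x_j$ by going upward along edges labeled as in $w$, if that node exists.

A *feature* is one of the following statements about ancestor terms $t,t'$. Each includes the assertion that its terms exist.

- $t=t'$.
- $P(t)$.
- $t$ has level $l$, where $1\le l\le n$.
- $t$ has level $l$ and its type maps $d$ to $e$, where $1\le l\le n$, $d\in C_{l-1}$ and $e\in\{0,1\}$.

There are at most $q=m(2n+1)^n$ ancestor terms. The number $h$ of features is therefore at most $q^2+q(1+n+2nN_{n-1})$. For large $n$ we have $h+1\le N_{n-1}^2$.

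The *configuration* of a tuple of length at most $m$ is the set of its true features. We use four properties.

1. The configuration determines all atomic formulas, including equations.
2. Tuples in $B_S$ with the same configuration are related by an automorphism. Indeed, their finite sets of ancestors are isomorphic, with levels, types and $P$ preserved. All multiplicities are infinite, so this isomorphism extends.
3. Under Lemma 5, the configuration of a tuple of pairs is the intersection of the configurations of its two projections.
4. Suppose a configuration occurs in both $B_S$ and $B_T$, with $S\cap T=\emptyset$. Then no ancestor of the tuple is a root that has a type in $C_n$ and lies outside $P$. So every tuple with this configuration lies in $B_\emptyset$.

### 5.3 Proving the Lower Bound

Say that a formula *holds at $(\gamma,S)$* if the configuration $\gamma$ occurs in $B_S$ and the tuples with this configuration satisfy the formula. By property 2, it suffices that one such tuple does. Put $t_r=2(h+1)^{2r}$.

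**Lemma 6.** *Let $\theta(x_1,\dots,x_j)$ be a Horn formula of rank at most $r$, with $j+r\le m$. If $\theta$ holds at $(\gamma,S)$ for $t_r$ pairwise disjoint nonempty sets $S$, then it holds at $(\gamma,\emptyset)$.*

*Proof.* We use induction on $\theta$. Since $t_r\ge2$, property 4 shows that $\gamma$ occurs in $B_\emptyset$. Clauses are settled by property 1, and conjunctions by the induction hypothesis.

Let $\theta=\forall x_{j+1}\,\theta'$. Take a tuple with configuration $\gamma$ in $B_\emptyset$ and extend it by any element of $B_\emptyset$. Let $\gamma'$ be the resulting configuration. This extended tuple lies in every $B_S$, so $\theta'$ holds at $(\gamma',S)$ for all the given sets $S$. By induction it holds at $(\gamma',\emptyset)$.

Let $\theta=\exists x_{j+1}\,\theta'$. For each given set $S_k$, choose a configuration $\gamma_k$ extending $\gamma$ such that $\theta'$ holds at $(\gamma_k,S_k)$. Horn formulas are preserved under finite direct products. By Lemma 5 and property 3, for each nonempty group $Z$ of indices,
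$$\theta'\text{ holds at }\Bigl(\bigcap_{k\in Z}\gamma_k,\ \bigcup_{k\in Z}S_k\Bigr).$$

We now partition the indices into groups. From the remaining indices, repeatedly remove a nonempty group of at most $h$ indices whose configurations have the same intersection as those of all remaining indices. Such a group exists, since one index suffices to exclude each missing feature. This produces at least $t_r/h\ge(h+1)\,t_{r-1}$ groups.

The intersections of successive groups form an increasing chain, so they take at most $h+1$ values. Hence $t_{r-1}$ groups have the same intersection $\gamma'$, and $\gamma'$ extends $\gamma$. The corresponding unions of sets $S_k$ are nonempty and pairwise disjoint. By induction, $\theta'$ holds at $(\gamma',\emptyset)$. So $\theta$ holds at $(\gamma,\emptyset)$. ∎

*Proof of Theorem 3.* Since $m=\log_2N_{n-1}$, for large $n$ we have
$$t_m\le2\,N_{n-1}^{\,4m}\le2^{N_{n-1}}=N_n .$$
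A Horn sentence of rank at most $m$ that follows from $G_n$ holds in the $N_n$ structures $B_{\{c\}}$ with $c\in C_n$. By Lemma 6 it holds in $B_\emptyset$, where $G_n$ fails. So it is not equivalent to $G_n$.

For finite structures, replace "infinitely many" by "exactly $m$" in the definition of $B_S$. In an $m$-round Ehrenfeucht-Fraïssé game, the second player can always match a newly entered root or child by an unused one of the same kind. So this replacement preserves all sentences of rank at most $m$. For large $n$ these include $G_n$, and the same argument applies. ∎

## 6 Conclusion

We end with the relation to earlier work and with the limits of the results.

The Horn instance of Theorem 1(2) is due to Wernhard [19], who also preserves predicate polarities. McNulty [13] had treated universal Horn formulas, and Krom [12] studied interpolation for formulas with binary disjunctions. The lifting step in Sect. 3.2 is Huang's [9], in the form used in [18]. Combining it with propositional forgetting makes a normal form for proofs unnecessary.

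The Horn instance of Theorem 1(3) was proved by Keisler [10] under the continuum hypothesis and by Galvin [7] without it; see [3, Sect. 6.2]. Versions for continuous logic appear in [8, 6]. Our proof follows Keisler's alternation between naming elements and providing witnesses, with Shelah's technique [16] in place of the continuum hypothesis. We are not aware of an earlier treatment of arbitrary co-clones, or of the equivalence between inheritance and preservation.

Approximations like those of Definition 4 go back to Barwise [1]. They are used in [11] to axiomatize the first-order consequences of dependence logic. Walking backward through a refutation while maintaining a false clause is the familiar reading of proofs as games [15]. Theorem 2 combines the two ideas: the number of rounds is bounded by the size of a non-ground refutation, and the approximation can be kept Horn.

Non-elementary bounds were shown for the Łoś-Tarski, Gaifman and Feferman-Vaught theorems by Dawar, Grohe, Kreutzer and Schweikardt [4], and for translations into the Bernays-Schönfinkel-Ramsey class by Voigt [17]. Our codes use the same kind of succinct tree encoding as [4]. The product-closed forests and Lemma 6 are the additional ingredients needed for Horn formulas with arbitrary quantifier prefixes.

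Theorem 1 concerns the Boolean shape of the matrix. It does not classify conditions on variable occurrences, such as range-restriction. The interpolants of Theorem 2 use equality even if the inputs do not, and we do not claim that they are range-restricted or satisfy Lyndon's polarity condition. They are small, but their many quantifier alternations may make them expensive to evaluate as queries. We leave open whether polynomial Horn interpolation is possible without introducing equality, and whether it can be combined with range-restriction.
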